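\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\eps}{\varepsilon}

\title{Fewnomial Systems on Circuits, and an Iterated Logarithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
How many non-degenerate roots of fixed phase can $n$ polynomials in $n$ variables have over a local field, if together they use only $n+2$ monomials? Over $\R$ the answer is $n+1$, and Phillipson and Rojas attained $n+1$ over every local field. We show that over $\Q_p$, with $p$ odd, the answer is $(\frac13+o(1))\,n\log^* n$, where $\log^*$ is the iterated logarithm. We also find the order of growth over every finite extension of $\Q_p$, and prove that over $\F_q((t))$ the answer is $q^{\Theta(n)}$. As a consequence, for each fixed $k\geq2$, $p$-adic systems with $n+k$ monomials can have more roots, by an unbounded factor, than any real system of the same format.
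\end{abstract}

\maketitle

\section{Introduction}

Fix a local field $L$. An \emph{$(n+k)$-nomial $n\times n$ system over $L$} consists of $n$ Laurent polynomials in $n$ variables, with coefficients in $L$, that together use $n+k$ monomials. Fewnomial theory asks how many roots such a system can have in a single direction from the origin, whatever its degree. For $k\leq1$ the question reduces to binomials. We find the rate of growth in the next case, $k=2$, over every non-Archimedean $L$. This is usually called the case of \emph{circuits}.

\begin{dfn}
(See \cite{PR}.) For $L\in\{\R,\C\}$, the \emph{phase} of $y\in L^*$ is $y/|y|$. Now let $L$ be non-Archimedean, with a fixed uniformizer $\rho$ and residue field $\F_q$ of characteristic $p$. The phase of $\rho^i y_0$, with $y_0$ a unit, is the residue of $y_0$. We write $Y_L(n,k)$ for the supremum, over $(n+k)$-nomial $n\times n$ systems, of the number of non-degenerate roots in $(L^*)^n$ whose coordinates all have phase $1$.

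For non-Archimedean $L$, let $\mu=\mu_L$ be the number of roots of unity of phase $1$ in $L$. These are the roots of unity of $p$-power order. $\diamond$
\end{dfn}

Thus $\mu=2$ for $\Q_2$, while $\mu=1$ for $\F_q((t))$ and for $\Q_p$ with $p$ odd. The earlier results closest to ours are the following.

\begin{thm}\label{thm:old}\mbox{}
\begin{enumerate}
\item $Y_\R(n,2)=n+1$ \cite{BBS,B07}, and $Y_\C=Y_\R$ \cite{PR}.
\item $Y_\R(n,k)\geq\binom{n+k-1}{n}$ \cite{B26,WW}, and $Y_\R(n,k)=O(n^{k-1})$ for fixed $k$ \cite{BS}.
\item For every $L$, $Y_L(n,2)\geq\max\{Y_L(1,1)^{n-1}Y_L(1,2),\,n+1\}$. For $n\geq k-1\geq1$, $Y_L(n,k)\geq\lfloor\frac{n+k-1}{k-1}\rfloor^{k-1}$ \cite[Thm.\ 1.5]{PR}.
\item $Y_{\F_q((t))}(1,k)=\frac{q^k-1}{q-1}$ \cite{Po}. \qed
\end{enumerate}
\end{thm}

For $k=2$, the theorem of Phillipson and Rojas in Assertion (3) is therefore optimal over $\R$ and $\C$. Its explicit bounds over the other fields are $n+1$ for $\Q_p$ with $p$ odd, $3\cdot2^n$ for $\Q_2$, and $\max\{q+1,n+1\}$ for $\F_q((t))$. None of these has the right order of growth. Let $\log^*x$ be the number of times $\log_2$ must be applied to $x$ to reach a number that is at most $1$.

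\begin{thm}\label{thm:main}
As $n\to\infty$, the following hold.
\begin{enumerate}
\item For every odd prime $p$,
\[Y_{\Q_p}(n,2)=\tfrac13\,n\log^*n+O_p(n\log^*\log^*n).\]
\item For every prime $p$ and every finite extension $L$ of $\Q_p$,
\[Y_L(n,2)=\Theta_L(\mu^n\,n\log^*n).\]
\item $q^n\leq Y_{\F_q((t))}(n,2)\leq q^{Cn}$, where $C$ is an absolute constant.
\end{enumerate}
\end{thm}

Theorem \ref{thm:main} combines Theorems \ref{thm:low} and \ref{thm:up} below.

\subsection{New Systems with Many Roots}

\begin{thm}\label{thm:low}\mbox{}
\begin{enumerate}
\item If $L$ is a finite extension of $\Q_p$ then
\[Y_L(n,2)\geq\mu^n\,\frac n3\,\bigl(\log^*n-\log^*\log^*n-O_L(1)\bigr).\]
For each fixed $k\geq2$ we have, as $n\to\infty$,
\[Y_L(n,k)\geq(1-o(1))\,\mu^n\left(\frac{n\log^*n}{3(k-1)}\right)^{k-1}.\]
\item If $L=\F_q((t))$ then $Y_L(n,2)\geq q^n$ for all $n\geq1$, and $Y_L(n,k)\geq q^{n+k-3}$ for all $n,k\geq2$.
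\end{enumerate}
\end{thm}

In particular, $Y_{\Q_p}(n,k)/Y_\R(n,k)\to\infty$ for every fixed $p$ and $k\geq2$. So the $O(n^{k-1})$ bound of Bihan and Sottile fails over every $p$-adic field.

The extra roots come from the tail of the logarithmic series. We use $m$ monomials to cancel the terms of degree below $m$, and this cost is paid only once. Each further group of three monomials then supplies a new copy of the tail. For suitable $m$, each copy has about $\log^*m$ roots, because of the following lemma.

\begin{lemma}\label{lem:tail}
Let $g\geq2$ be an integer and $\pi=p^g$. For every $s\geq1$ there is a positive integer $m$ with $\log^*m\leq s+\log^*s+O_{p,g}(1)$ and
\[\sum_{i\geq0}\frac{(-\pi^d)^i}{m+i}\in\pi\Z_p\qquad\text{for all }d\in\{1,\ldots,s\}.\]
\end{lemma}

The integer $m$ is $p$-adically very close to several negative integers at once. Small denominators of this kind are familiar from $p$-adic Liouville numbers \cite{Cl}. We prove Lemma \ref{lem:tail} in Section \ref{sub:tail}.

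\subsection{Upper Bounds: Matching and Open}

For $p$-adic fields and $k=2$, the upper bound given in \cite{Ro} has the form $O(n)^n$. We prove the following.

\begin{thm}\label{thm:up}
As $n\to\infty$, the following hold.
\begin{enumerate}
\item $Y_L(n,2)=O_L(\mu^n\,n\log^*n)$ for every finite extension $L$ of $\Q_p$.
\item $Y_{\Q_p}(n,2)\leq\frac13n\log^*n+O(n\log^*\log^*n)$ for every odd $p$.
\item $Y_{\F_q((t))}(n,2)=O(n^2q^{18n+19})$.
\end{enumerate}
The implied constants in (2) and (3) are absolute.
\end{thm}

\begin{rem}
The factor $\log^*n$ gives a gain only for enormous $n$; its interest is that it is the truth. For $k\geq3$ we have no matching upper bound, and we ask whether $Y_{\Q_p}(n,k)=\Theta((n\log^*n)^{k-1})$ for fixed $k$ and odd $p$. We do not determine the best constant $C$ in Theorem \ref{thm:main}. Nor do we prove the lower bound in the Local Fewnomial Conjecture of \cite{PR} when $n$ and $k$ are comparable. $\diamond$
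\end{rem}

\section{Background: From Circuits to Rational Functions and Newton Polygons}

From now on $L$ is non-Archimedean. Let $K$ be the completion of its algebraic closure, with valuation $\ord$ and absolute value $\|\cdot\|$. We reserve $|\cdot|$ for the usual absolute value. In characteristic zero we normalize $\ord p=1$, and $\log$ is the $p$-adic logarithm on $K^*$ with $\log p=0$.

Adding tiny multiples of new monomials preserves non-degenerate roots and their phases. So, in proving lower bounds, we may use \emph{at most} $n+k$ monomials.

The first step is the standard passage from a circuit to a function of one variable (see \cite{BBS,BS,PR}).

\begin{lemma}\label{lem:gale}
\emph{(a)} Let $F$ be an $(n+2)$-nomial $n\times n$ system with a non-degenerate root in $(L^*)^n$. There are nonzero linear forms $\ell_0,\ldots,\ell_{n+1}$ on $L^2$, and integers $b_j$ with sum $0$, such that $R=\prod_j\ell_j^{b_j}$ is non-constant and $F$ has at most $\mu^n\#Z$ roots of phase $1$. Here $Z$ is the finite set
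\[Z=\{u\in\PP^1(L): R(u)=1\text{ and every }(\ell_i/\ell_j)(u)\text{ has phase }1\}.\]

\emph{(b)} Let $R(u)=\prod_{j=0}^n(1+\eps_ju)^{b_j}$, where $\eps_j\in L$, $\eps_0\neq0$, and the integers $b_j$ have greatest common divisor $1$. Let $V$ be a subgroup of $L^*$. Suppose $R-1$ has $S$ simple zeros $u\in L$ at which every $1+\eps_ju$ lies in $V$. Then some $n\times n$ system with at most $n+2$ monomials has $S$ non-degenerate roots in $V^n$.
\end{lemma}

\begin{proof}
(a) Since $F$ has a root that is isolated over $K$, its coefficient matrix has rank $n$ and its exponent vectors $\ba_0,\ldots,\ba_{n+1}$ affinely span $\Q^n$. Let $(\ell_j)$ parametrize the kernel of the coefficient matrix, and let $(b_j)$ generate the integral affine relations among the $\ba_j$.

The map $x\mapsto[x^{\ba_0}:\cdots:x^{\ba_{n+1}}]$ is an isogeny onto the subtorus $\prod y_j^{b_j}=1$. The roots of $F$ form the preimage of the line $[\ell_0:\cdots:\ell_{n+1}]$. If $R$ were constant it would equal $1$, and no root would be isolated. Roots of phase $1$ map into $Z$. Two of them with the same image differ by a tuple of roots of unity of phase $1$.

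(b) Choose a monomial map $x\mapsto(x^{\ba_0},\ldots,x^{\ba_n})$, with monomial inverse, from $(K^*)^n$ onto the subtorus $\prod y_j^{b_j}=1$. Take the system
\[\eps_0(x^{\ba_j}-1)=\eps_j(x^{\ba_0}-1),\qquad j=1,\ldots,n.\]
A simple zero of $R-1$ is a transversal intersection of this subtorus with the line $y_j=1+\eps_ju$. It therefore gives a non-degenerate root, whose coordinates are monomials in the $y_j$.
\end{proof}

In case (a) we always choose an affine coordinate $u$ in which some $\ell_j$ is constant. Then $Z\subset L$, the function $R$ has at most $n+1$ finite zeros and poles, and all of them lie in $L$. Moreover $R'/R$ has at most $n$ zeros, counted with multiplicity, when $L$ has characteristic zero. We call these zeros \emph{critical points}.

\subsection{Discs and Annuli}

Let $\sum c_ju^j$ be a nonzero Laurent series converging on the annulus $\alpha<\ord u<\beta$. We call $j$ \emph{dominant at $w$} if it minimizes $\ord c_j+jw$. We call $w$ a \emph{corner} if at least two indices are dominant at $w$. By the theory of Newton polygons \cite[Ch.\ 6]{Rb}, the number of zeros of valuation $w$ is the difference between the largest and smallest dominant indices. Distinct corners have distinct largest dominant indices. So we can bound the number of valuations of zeros by counting dominant indices.

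\begin{lemma}\label{lem:tree}
Let $\Sigma\subset K$ be finite and non-empty. Suppose that, for each $\sigma\in\Sigma$, some point of $L$ nearest to $\sigma$ also lies in $\Sigma$. For $u\in L\setminus\Sigma$, let $D(u)$ be the smallest closed disc about $u$ that meets $\Sigma$. There are fewer than $2\#\Sigma$ triples $(c,\alpha,\beta)$, with $c\in L$ and $-\infty\leq\alpha<\beta\leq\infty$, such that:
\begin{enumerate}
\item each annulus $\alpha<\ord(x-c)<\beta$ misses $\Sigma$;
\item for each $u$, some triple satisfies $\alpha<\ord(u-c)\leq\beta$ and $D(u)=\{x:\ord(x-c)\geq\ord(u-c)\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Any two of the sets $X=D(u)\cap\Sigma$ are nested or disjoint, so there are fewer than $2\#\Sigma$ of them. By hypothesis each $X$ contains some $c\in L$. Put $\beta=\min_{\sigma\in X}\ord(\sigma-c)$ and $\alpha=\max_{\sigma\in\Sigma\setminus X}\ord(\sigma-c)$. All points of $X$ are at the same distance from $u$, which gives (2).
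\end{proof}

The next two lemmata compare the Newton polygon of a function with that of its derivative. This method goes back to Coleman \cite{Co} for discs, and was extended to annuli in \cite{St,KRZ}. In both lemmata the characteristic is zero and $R$ is as in Lemma \ref{lem:gale}(a).

\begin{lemma}\label{lem:disc}
Suppose $R(u_0)=1$, and that the disc $\|u-u_0\|<\|\theta\|$ contains $\nu$ critical points and no zero or pole of $R$.
\begin{enumerate}
\item If $\nu=0$ then $u_0$ is the only solution of $R=1$ with $\|u-u_0\|<\|p\theta\|$.
\item If $p$ is odd then $R=1$ has at most $2\nu+1$ solutions with $\|u-u_0\|\leq\|p\theta\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\log R(u_0+\theta z)=\sum_{i\geq1}\gamma_iz^i/i$. The derivative has exactly $\nu$ zeros with $\ord z>0$, so $\ord\gamma_i\geq\ord\gamma_{\nu+1}$ for all $i$. In case (1), the inequality $\ord i\leq i-1$ shows that $1$ is the only dominant index at any $w>1$. In case (2), we have $i-\ord i>i/2\geq\nu+1$ for $i\geq2\nu+2$, so no such $i$ is dominant at $w=1$.
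\end{proof}

\begin{lemma}\label{lem:ann}
Suppose the annulus $\alpha<\ord u<\beta$ contains no zero, pole or critical point of $R$, and that $\ord R$ is constant on it. Then $\log R$ is a Laurent series $\sum c_ju^j$ there. The series $uR'/R$ has a single dominant index $m$, and $0<|m|\leq n+1$. If $\eta>0$ and $j$ is dominant for $\log R$ at some $w\in[\alpha+\eta,\beta-\eta]$, then
\[\eta\,|j-m|\leq\ord j.\]
\end{lemma}

\begin{proof}
On the annulus, $R$ is a constant times a product of powers of factors $1-u/a$ and $1-a/u$ that are congruent to $1$. This gives the expansion. The rational function $uR'/R=\sum jc_ju^j$ has degree at most $n+1$ and no zero on the annulus, which gives $m$.

The last assertion is trivial for $j=0$. Otherwise, use the dominance of $m$ at points tending to $w\pm\eta$ to get
\[\ord(jc_j)+jw\geq\ord(mc_m)+mw+\eta|j-m|.\]
Now subtract the inequality $\ord c_j+jw\leq\ord c_m+mw$.
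\end{proof}

Very few integers satisfy the last condition. This is how $\log^*$ enters the upper bounds.

\begin{lemma}\label{lem:count}
Let $A,B\geq1$ and $m\in\Z$. At most $\log^*|m|+O_A(1)$ integers $j$ satisfy $|j-m|\leq A\ord j$. At most $\log^*B+O_A(1)$ of them also satisfy $|j-m|\leq B$.
\end{lemma}

\begin{proof}
List the distances $|j-m|$ as $\delta_1\leq\delta_2\leq\cdots$. Each value occurs at most twice. The integers corresponding to $\delta_i$ and $\delta_{i+1}$ are distinct and both divisible by $p^{\lceil\delta_i/A\rceil}$, so $2\delta_{i+1}\geq2^{\delta_i/A}$. Hence $y_i=\delta_i/(2A)$ satisfies $y_{i+1}\geq2^{y_i}$ as soon as $2^{y_i}\geq4A$, which happens after $O_A(1)$ terms. This proves the second assertion.

For $j\neq0$ we have $2^{|j-m|/A}\leq|m|+|j-m|$, and so $|j-m|\leq|m|+O_A(1)$. The first assertion follows.
\end{proof}

In characteristic $p$ there is no logarithm. We use the following substitute, proved in Section \ref{sub:charp}.

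\begin{lemma}\label{lem:charp}
Let $K$ have characteristic $p$, and let $H=\prod_{j=1}^N(1-\eps_jz)^{b_j}\neq1$, with $\eps_j\in K$ and $b_j\in\Z$. At most $18N$ indices are dominant for $H-1$ anywhere on the disc $\|z\|<1/\max_j\|\eps_j\|$.
\end{lemma}

\section{Proving our Main Results}

\subsection{Theorem \ref{thm:low}: The Lower Bounds}

Let $L$ be a finite extension of $\Q_p$. Put $g=2\mu(q-1)$, $\pi=p^g$ and $V=\pi^\Z(1+\pi\Z_p)$. We have $\pi=(p^{2(q-1)})^\mu$ and $1+\pi\Z_p\subseteq(1+p^2\Z_p)^\mu$. So every element of $V$ has exactly $\mu$ roots of order $\mu$ that lie in $L$ and have phase $1$.

Fix $s,M\geq1$ and take $m$ from Lemma \ref{lem:tail}. We will show that
\begin{equation}\label{eq:goal}
Y_L(n,2)\geq\mu^n sM\qquad\text{whenever }n\geq3M+m-2.
\end{equation}

\medskip\noindent\textbf{Step 1: One copy of the tail.} Let
\[G(y)=\frac{(1+y)(1+\pi^2y)}{(1+\pi y)^2}=G\!\left(\frac1{\pi^2y}\right).\]
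Then $G(y)\equiv1\pmod\pi$ whenever $\ord y\geq g$ or $\ord y\leq-3g$. Let $T$ be the Taylor polynomial of $\log G$ at $0$ of degree less than $m$, and put $\Lambda=\log G-T$. For $\ord y\geq g$,
\[\Lambda(y)=\sum_{i\geq m}\frac{(-1)^{i-1}(1-\pi^i)^2}{i}\,y^i.\]
Since $\pi^i/i\in\pi\Z_p$ for all $i\geq1$, Lemma \ref{lem:tail} gives $\pi^{-dm}\Lambda(\pi^d)\in\pi\Z_p$ for $1\leq d\leq s$.

The derivative of $\pi^{-dm}\Lambda(\pi^d(1+v))$ with respect to $v$ lies in $\Z_p[[v]]$, and its constant term is a unit. Integrate and put $v=\pi z$. Since $\pi^{i-1}/i\in p\Z_p$ for $i\geq2$, we get
\begin{equation}\label{eq:hensel}
\pi^{-dm-1}\Lambda\bigl(\pi^d(1+\pi z)\bigr)\equiv c_0+c_1z\pmod p
\end{equation}
with $c_0\in\Z_p$ and $c_1\in\Z_p^*$. By Hensel's Lemma this series has a simple zero in $\Z_p$. So does every series over $\Q_p$ that is sufficiently close to it, uniformly on $\|z\|\leq1$.

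\medskip\noindent\textbf{Step 2: Many copies.} For a large integer $D$, let
\[\Phi(u)=\sum_{j=1}^M\pi^{(2m-1)Dj}\,\Lambda(\pi^{-2Dj}u).\]
Consider the $sM$ disjoint discs given by $u=\pi^{2Dj}y$ and $y=\pi^d(1+\pi z)$, where $\|z\|\leq1$, $1\leq j\leq M$ and $1\leq d\leq s$. On such a disc,
\[\pi^{-(2m-1)Dj}\Phi(u)=\Lambda(y)+\sum_{r\neq0}\pi^{(2m-1)Dr}\Lambda(\pi^{-2Dr}y),\]
where $1-j\leq r\leq M-j$.

We have $\|\Lambda(y')\|=O(\|y'\|^m)$ for $\ord y'\geq g$, and $\|\Lambda(y')\|=O(\|y'\|^{m-1})$ for $\ord y'\leq-3g$. The first estimate applies when $r<0$ and the second when $r>0$. In both cases the $r$th term is $O(\|\pi\|^{D|r|})$, with a constant independent of $D$. So we can fix $D$ such that, on each of the $sM$ discs, a constant multiple of $\Phi$ satisfies \eqref{eq:hensel}.

\medskip\noindent\textbf{Step 3: Removing the polynomial part.} The function $\Phi$ is a rational linear combination of $3M$ logarithms $\log(1+\eps u)$ with $\eps\in\pi^\Z$, plus a \emph{single} polynomial $Q\in u\Q[u]$ of degree less than $m$. For a large integer $E$, choose $\gamma_1,\ldots,\gamma_{m-1}\in\Q$ with
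\[\sum_{l=1}^{m-1}\gamma_l\log(1+\pi^{E+l}u)\equiv Q(u)\pmod{u^m}.\]
This is a Vandermonde system, and its solution satisfies $\|\gamma_l\|=O(\|\pi\|^{-E(m-1)})$. The two sides therefore differ by $O(\|\pi\|^E)$ on $\|u\|\leq1$.

Replace $Q$ by the left-hand side. For $E$ large we obtain a function
\[\sum_{j=0}^nb_j\log(1+\eps_ju),\qquad b_j\in\Q,\quad\eps_j\in\pi^\Z,\]
with $sM$ simple zeros in $V$. If $n+1>3M+m-1$, the surplus terms have $b_j=0$ and $\eps_j=\pi^E$. At each of these zeros, every $1+\eps_ju$ lies in $V$ and $\sum b_j\ord(1+\eps_ju)=0$.

Rescale $(b_j)$ to a primitive integer vector and put $R=\prod(1+\eps_ju)^{b_j}$. At our zeros $R$ takes values in $1+\pi\Z_p$, where $\log$ is injective. So they are simple zeros of $R-1$. Lemma \ref{lem:gale}(b) gives a system with $sM$ non-degenerate roots in $V^n$. Substituting $x_i^\mu$ for each $x_i$ proves \eqref{eq:goal}.

\medskip\noindent\textbf{Step 4: The parameters.} Take $s=\log^*n-\log^*\log^*n-C_L$, with $C_L$ a sufficiently large integer. Then $\log^*m\leq\log^*n-2$, so $m<\log_2n$. Taking $M=\lfloor(n+2-m)/3\rfloor$ gives the bound on $Y_L(n,2)$.

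For general $k$, we juxtapose $k-1$ such systems in disjoint sets of variables of nearly equal sizes, as in \cite{PR}. They share their constant term, so they use at most $n+k$ monomials, and their root counts multiply. This proves Assertion (1).

\medskip\noindent\textbf{Positive characteristic.} Let $W$ be an $n$-dimensional $\F_q$-subspace of $\F_q[t^{q^n}]$. Then
\[P(u)=\prod_{v\in W}(u-v)=\sum_{j=0}^nc_ju^{q^j},\]
with $c_j\in\F_q[t^{q^n}]$ and $c_0\neq0$. Put $\lambda=t^{Eq^n}$ and define $\eps_j\in\F_q[t]$ by $\eps_j^{q^j}=\lambda c_j$. Then
\[R(u)=\prod_{j=0}^n(1+\eps_ju)^{q^j}\equiv1+\lambda P(u)\pmod{\lambda^2}.\]
For large $E$, Hensel's Lemma gives a simple zero of $R-1$ near each of the $q^n$ points of $W$. Every $1+\eps_ju$ has phase $1$ at these zeros, so Lemma \ref{lem:gale}(b) yields $Y_L(n,2)\geq q^n$. Finally, juxtaposition and Theorem \ref{thm:old}(4) give $Y_L(n,k)\geq Y_L(n-1,2)\,Y_L(1,k-1)\geq q^{n+k-3}$. \qed

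\subsection{Theorem \ref{thm:up}(1): The Order of Growth}

Take $R$ and $Z$ from Lemma \ref{lem:gale}(a). We must show $\#Z=O_L(n\log^*n)$. Let $e$ be the ramification index of $L$. Let $\Sigma$ consist of the finite zeros and poles of $R$, the critical points, and a nearest point of $L$ to each critical point. Then $\#\Sigma\leq3n+1$, so it is enough to count $Z\setminus\Sigma$.

By Lemma \ref{lem:disc}(1), two points of $Z\setminus\Sigma$ with the same disc $D(u)$ are separated by at least $\|p\|$ times its radius. So each disc arises from at most $q^{e+1}$ points.

By Lemma \ref{lem:tree}, it remains to show that $\ord(u-c)$ takes $O_L(\log^*n)$ values on the points of $Z$ in an annulus $\alpha<\ord(u-c)<\beta$ that misses $\Sigma$. On this annulus $\ord R$ is an affine function of $\ord(u-c)$. If it is not constant, at most one value occurs. If it is constant, each value is a corner of $\log R$ and lies in $\frac1e\Z$. All but at most two of them lie in $[\alpha+\frac1e,\beta-\frac1e]$. Lemmata \ref{lem:ann} and \ref{lem:count} bound their number by $\log^*n+O_e(1)$. \qed

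\subsection{Theorem \ref{thm:up}(2): The Constant $\frac13$}

Now $L=\Q_p$ with $p$ odd, so $\mu=1$. Take $R$ and $Z$ as before. We may assume that $Z\neq\emptyset$ and that $n$ is large.

\medskip\noindent\textbf{Step 1: A good coordinate.} Choose indices $i,i'$ and points $u_+,u_-\in Z$ maximizing
\[\ord(\ell_i/\ell_{i'})(u_+)-\ord(\ell_i/\ell_{i'})(u_-).\]
Suppose the maximum is $0$. Then $(u-a)/(u'-a)\in1+p\Z_p$ for all $u,u'\in Z$ and every finite zero or pole $a$ of $R$. Lemma \ref{lem:disc}(2) gives $\#Z\leq2n+1$.

Otherwise, use $u=\ell_i/\ell_{i'}$ as the coordinate and put $w_\pm=\ord u_\pm$. Every point of $Z$ has phase $1$ and valuation in $[w_-,w_+]$. Write
\[R=\gamma u^b\prod_l(u-a_l)^{b_l},\]
where the $a_l\in\Q_p^*$ are zeros of the remaining forms. There are at most $n$ of them.

If $w_-<\ord a_l<w_+$ then $a_l$ has phase $-1$, because $u_--a_l$ and $u_+-a_l$ have the same phase. If $\ord a_l=w_+$ or $\ord a_l=w_-$ then $a_l$ does not have phase $1$: otherwise $u-a_l$ or $u/(u-a_l)$, respectively, would contradict maximality.

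Since $p$ is odd, it follows that for each integer $w\in[w_-,w_+]$ the disc $\|u-\rho^w\|<\|\rho^w\|$ contains no $a_l$. These discs are disjoint and cover $Z$. Lemma \ref{lem:disc}(2) now gives
\[\#Z\leq2n+\#\mathcal W,\qquad\text{where }\mathcal W=\{\ord u:u\in Z\}.\]

\medskip\noindent\textbf{Step 2: About $n/3$ intervals.} The piecewise linear function
\[\tau(w)=\ord\gamma+bw+\sum_lb_l\min\{w,\ord a_l\}\]
vanishes on $\mathcal W$ and has at most $n$ breakpoints. It needs at least three breakpoints to pass from one interval on which it vanishes to the next. So there are at most $n/3+1$ maximal open subintervals of $(w_-,w_+)$ on which $\tau=0$.

Call the $a_l$ and the critical points \emph{special points}, and call their valuations \emph{special values}. Counted with multiplicity, there are at most $2n$ special points. Put $r=\log^*n$. By deleting at most $2n/r$ special values, we cut our intervals into open \emph{pieces}, each containing the valuations of at most $r$ special points. There are at most $n/3+1+2n/r$ pieces.

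Discard the elements of $\mathcal W$ that lie in no piece, or that lie at distance less than $1$ from $w_\pm$ or from a special value. This removes $O(n)$ elements. We call the others \emph{retained}.

Fix a piece. For non-special $w$ in it, write $\log R=\sum c_j(w)u^j$ on the annulus containing $\ord u=w$. The coefficients change only at special values. Let $h(w)$ be the Gauss valuation of $uR'/R$ on the circle $\ord u=w$. It is continuous in $w$, and for non-special $w$ it equals $\min_j(\ord(jc_j(w))+jw)$. Its slope $m(w)$ is the index from Lemma \ref{lem:ann}. If $m$ is one of these slopes, then $|m(w)-m|\leq r$ throughout the piece. Put
\[t_j(w)=\ord c_j(w)+jw-h(w).\]
Since $t_{m(w)}(w)\leq0$, every index $j$ that is dominant for $\log R$ at $w$ has $t_j(w)\leq0$.

\medskip\noindent\textbf{Step 3: Large terms persist.} We claim:
\begin{itemize}
\item[$(*)$] If $w_0$ is a special value in the piece, and one of the one-sided limits of $t_j$ at $w_0$ is less than $-r$, then the two limits are equal.
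\end{itemize}
Only the $a_l$ of valuation $w_0$ change the expansion, so assume there are some, and let $l$ run over them. We have $\sum b_l=0$, since $\tau$ has no breakpoint at $w_0$. Let $a$ be one of these $a_l$. They all have the same phase, so $z_l=a_l/a-1$ lies in $p\Z_p$.

As $w$ increases through $w_0$, the coefficient $c_j$ jumps by $d_j=-\frac1j\sum b_la_l^{-j}$ for $j\neq0$, and by $d_0=\sum b_l\log(a_l/a)$. Put $M_i=\sum b_lz_l^i$. In both cases,
\[a^jd_j=\sum_{i\geq1}\binom{-j-1}{i-1}\frac{M_i}{i}.\]

Expand $aR'/R$ in the variable $z=u/a-1$ on the annulus $0<\ord z<1$. The terms with negative exponent are $\sum M_iz^{-i-1}$. Letting $\ord z\to0$ shows that $\ord M_i\geq h(w_0)$ for all $i$.

The $M_i$ satisfy the linear recurrence with characteristic polynomial $\prod(z-z_l)$. This polynomial has degree at most $r$, and its roots lie in $p\Z_p$. Induction therefore gives $\ord M_i\geq h(w_0)+i-r$. Hence $\ord d_j+jw_0-h(w_0)\geq-r$, which proves $(*)$.

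\medskip\noindent\textbf{Step 4: Counting corners.} Each retained $w$ is a corner of $\log R$. Call an index $j$ \emph{far} if $|j-m|>3r$.

Suppose $j>m+3r$ is dominant at a retained $w$. Then $t_j(w)\leq0$, the slopes of $t_j$ exceed $2r$, and no special value lies at distance less than $1$ from $w$. By $(*)$, the function $t_j$ extends continuously to the part of the piece to the left of $w$, and is less than $-r$ at each special value there.

Suppose that some $j'<j$ were dominant at a retained $w'<w$ in the same piece. Then $t_{j'}(w')\leq t_j(w')$, and $t_{j'}-t_j$ has negative slope. By $(*)$ again, $t_{j'}$ crosses each special value between $w'$ and $w$ continuously. So $t_{j'}(w)<t_j(w)$, a contradiction. The largest dominant index at $w'$ therefore exceeds $j$.

Thus a far index $j>m$ is the largest dominant index for at most one retained $w$ in the piece. Symmetrically, a far index $j<m$ is the smallest dominant index for at most one. By Lemma \ref{lem:ann}, a far index that is dominant at a retained $w$ satisfies $|j-m|\leq\ord j+r$, and hence $|j-m|\leq\frac32\ord j$. So, by Lemma \ref{lem:count}, at most $\log^*n+O(1)$ retained values in the piece have a far dominant index.

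At the other retained values, every dominant index satisfies $|j-m(w)|\leq\min\{4r,\ord j\}$. By Lemma \ref{lem:count}, at most $\log^*r+O(1)$ such values lie in each of the $O(n)$ intervals into which the special values cut $(w_-,w_+)$. Altogether,
\[\#\mathcal W\leq\Bigl(\frac n3+1+\frac{2n}r\Bigr)\bigl(\log^*n+O(1)\bigr)+O(n\log^*r),\]
and this is $\frac13n\log^*n+O(n\log^*\log^*n)$. \qed

\subsection{Theorem \ref{thm:up}(3): Positive Characteristic}

Again $\mu=1$, and we take $R$ and $Z$ from Lemma \ref{lem:gale}(a). Apply Lemma \ref{lem:tree} to the set $\Sigma$ of finite zeros and poles of $R$. On each of the resulting $O(n)$ annuli,
\[R=\gamma\,(u-c)^b\,\frac{H_+(u-c)}{H_-(1/(u-c))},\]
where $H_+$ and $H_-$ are products as in Lemma \ref{lem:charp} (or equal $1$), with at most $n+1$ factors in all.

If $b\neq0$, then $\ord(u-c)$ takes at most one value on the points of $Z$ in the annulus. If $b=0$, these points are zeros of $\gamma H_+(u-c)-H_-(1/(u-c))$. By Lemma \ref{lem:charp}, this series has at most $18n+19$ dominant indices. So the points of $Z$ determine only $O(n^2)$ discs $D(u)$.

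Fix such a disc $D$, and let $u_0\in Z$ have $D(u_0)=D$. Apply Lemma \ref{lem:charp} to $H(z)=R(u_0+z)$. It shows that the distances from $u_0$ to the other points of $Z\cap D$ take at most $18n+19$ values, the radius of $D$ included.

We finish with a tree count, as in Poonen's univariate proof \cite{Po}. Suppose every point of a finite set $X\subset L$ has at most $d$ distinct distances to the other points. Then $\#X\leq q^d$. Indeed, if $\#X>1$ then $X$ splits into at most $q$ subsets of smaller diameter, each having the same property with $d-1$ in place of $d$. So each disc accounts for at most $q^{18n+19}$ points of $Z$. \qed

\section{Wrapping up: The Proofs of Lemmata \ref{lem:tail} and \ref{lem:charp}}

\subsection{Proof of Lemma \ref{lem:tail}}\label{sub:tail}

We choose the $p$-adic digits of $-m$ in blocks. Put $x_d=-\pi^d$ and
\[S_d(I)=\sum_{0\leq i<I}\frac{x_d^i}{i-I}.\]

Let $I\geq4$ and $\kappa=\lfloor\log_pI\rfloor\leq I-2$. Let $\Delta$ be an integer with $J:=\ord\Delta\geq g(I-1)$ and $0<|\Delta|<p^{2J}$. Put $I'=I+\Delta$, and note that $J\geq g+2\kappa$. We need two estimates.

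First, for $i<I$, replacing $I$ by $I'$ changes $1/(i-I)$ by an element of valuation at least $J-2\kappa\geq g$.

Second, $\ord(l-\Delta)\leq l$ for every positive integer $l\neq\Delta$. Indeed, if $p^J\nmid l$ then $\ord(l-\Delta)=\ord l$. Otherwise $l\geq p^J\geq64$, and $|l-\Delta|<l+l^2<2^l$. Hence $x_d^i/(i-I')\in\pi\Z_p$ for all $i>I$ with $i\neq I'$.

Together these give
\begin{equation}\label{eq:step}
\sum_i\frac{x_d^i}{i-I'}\equiv S_d(I)-\frac{x_d^I}{\Delta}\pmod{\pi\Z_p}.
\end{equation}
Here the sum is over $0\leq i<I'$ if $\Delta>0$, and over all $i\geq0$ if $I'<0$.

Start with $I=4$ and treat $d=s,s-1,\ldots,1$ in turn. Suppose that $S_{d'}(I)\in\pi\Z_p$ for $d<d'\leq s$. Put $\sigma=S_d(I)$ if $S_d(I)\notin\pi\Z_p$, and $\sigma=\pi$ otherwise. Then $-\kappa\leq\ord\sigma\leq g$. So $J=\ord(x_d^I/\sigma)$ satisfies $g(I-1)\leq J\leq(gs+1)I$. Choose $\Delta$ with
\[0<\Delta<p^{2J}\qquad\text{and}\qquad\Delta\equiv x_d^I/\sigma\pmod{p^{2J}}.\]
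Then $\ord(x_d^I/\Delta-\sigma)\geq J-\kappa\geq g$. For $d'>d$ we have $\ord(x_{d'}^I/\Delta)\geq gI-\kappa\geq g$. By \eqref{eq:step}, $S_{d'}(I')\in\pi\Z_p$ for $d\leq d'\leq s$. Replace $I$ by $I'$ and continue.

After $s$ steps, $S_d(I)\in\pi\Z_p$ for all $d\leq s$. Apply \eqref{eq:step} once more, with $\Delta=-p^{g(I-1)}$. It shows that $m=-I'=p^{g(I-1)}-I$ satisfies the required congruences.

It remains to bound $m$. Put $C=4gs\log_2p$. Each of the $s+1$ steps has $|I'|\leq2^{CI}$, and hence $2C|I'|\leq2^{2CI}$. Therefore $\log^*m\leq s+1+\log^*(8C)$. \qed

\subsection{Proof of Lemma \ref{lem:charp}}\label{sub:charp}

Write $\ord_p$ for the $p$-adic valuation on $\Z$. Every series in $1+zK[[z]]$ has a unique expansion $\prod_{i\geq1}(1+y_iz^i)$, as in the theory of Witt vectors. We call the $y_i$ its \emph{coordinates}. Those of $H$ satisfy $\|y_i\|\leq\max_j\|\eps_j\|^i$. On our disc, a product of several terms $y_iz^i$ is smaller than the largest such term. So $H-1$ and $\sum y_iz^i$ have the same dominant indices.

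Fix $e\geq0$ and put $P=p^{e+1}$. By uniqueness, multiplying by a series in $1+z^PK[[z^P]]$ does not change the coordinates $y_i$ with $P\nmid i$. We will bound the dominant indices with $\ord_pi=e$, and then sum over $e$.

\medskip\noindent\textbf{Clusters.} Let $X\subset K$ be a finite set with integer weights $b_a$ and a base point $c\in X$. Regard
\[H_X=\prod_{a\in X}\left(\frac{x-a}{x-c}\right)^{b_a}\]
as a series in $1/(x-c)$. If $X$ has diameter $r>0$, the relation $\|a-a'\|<r$ splits it into classes $X_0,\ldots,X_s$, with $c\in X_0$. Choose base points $c_l\in X_l$ with $c_0=c$, and let $\beta_l$ be the total weight of $X_l$.

Define a multiset $\mathcal B(X)$ recursively. It is empty if $\#X=1$. Otherwise it consists of $\beta_1,\ldots,\beta_s$ and the elements of all the $\mathcal B(X_l)$. It has $\#X-1$ elements and does not depend on $e$. Put
\[S_e(X)=5\sum_{\beta\in\mathcal B(X),\ \ord_p\beta\leq e}p^{(\ord_p\beta-e)/2}
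\qquad\text{and}\qquad\psi(t)=t+4\min\{1,\sqrt t\}.\]
The increasing function $\psi$ satisfies
\begin{equation}\label{eq:psi}
\psi(t_1+t_2+\eta)\leq\psi(t_1)+\psi(t_2)\qquad\text{for }0\leq\eta\leq\min\{1,t_1,t_2\}.
\end{equation}
To see this, assume $t_1\geq t_2$. The case $t_1\geq1$ is immediate. If $t_1<1$, use $\eta\leq\sqrt{t_2}$ and $\sqrt{t_1+2t_2}\leq\sqrt{t_1}+\frac34\sqrt{t_2}$.

\medskip\noindent\textbf{Claim.} \emph{Let $y_i$ be the coordinates of $H_X$. Either $y_i=0$ whenever $P\nmid i$, or $\max_{P\nmid i}\|y_i\|r^{-i}$ is attained at an index $I$ with $\psi(I/p^e)\leq S_e(X)$.}

\medskip
In the second case, for every $r'>r$, the indices attaining $\max_{P\nmid i}\|y_i\|(r')^{-i}$ are at most $I$.

We prove the Claim by induction on $\#X$, the case $\#X=1$ being trivial. Normalize $c=0$ and $r=1$, and put $z=1/x$. Then all $\|y_i\|\leq1$, and
\[H_X=\prod_{l\geq1}(1-c_lz)^{\beta_l}\prod_{l\geq0}H_{X_l}.\]
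Bars will denote reduction to the residue field. Each $H_{X_l}$ reduces to $1$, and the $\bar c_l$ are distinct.

\medskip\noindent\textbf{Case 1: Some $\beta_l$ with $l\geq1$ is not divisible by $P$.} Let $f=\min_{l\geq1}\ord_p\beta_l\leq e$, and suppose this minimum is attained $\nu$ times. Then $\bar H_X=\gamma^{p^f}$, where $\gamma=\prod_{l\geq1}(1-\bar c_lz)^{\beta_l/p^f}$.

The function $z\gamma'/\gamma$ is nonzero and has degree $\nu$, so it vanishes at $z=0$ to some order $i\leq\nu$. This order is the first index prime to $p$ at which $\gamma$ has a nonzero coordinate. So $I=ip^f$ satisfies $P\nmid I$ and $\|y_I\|=1$. By \eqref{eq:psi},
\[\psi(I/p^e)\leq\nu\,\psi(p^{f-e})\leq5\nu\,p^{(f-e)/2}\leq S_e(X).\]

\medskip\noindent\textbf{Case 2: $P$ divides $\beta_1,\ldots,\beta_s$.} Let $y_{l,i}$ be the coordinates of $H_{X_l}$. A series in $(x-c_l)^{-P}$ is a series in $z^P$. So we may replace $H_X$ by
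\[\prod_{l\geq0}\ \prod_{P\nmid i}\bigl(1+y_{l,i}(x-c_l)^{-i}\bigr).\]
If this product is $1$, we are done. Otherwise let $\theta$ be one of its $y_{l,i}$ of largest absolute value. Then $\|\theta\|<1$, and the product is $1+\theta h$, where $h$ is a series in $z$ with integral coefficients. Its coordinates have absolute value at most $\|\theta\|$, with equality exactly at the exponents of $z$ that occur in $\bar h$.

We have $\bar h=\sum_{l\in A}\bar h_l$ for a non-empty set $A$. Each $\bar h_l$ is a nonzero polynomial in $1/(x-\bar c_l)$ with no exponent divisible by $P$. By induction its degree is at most $I_l$, where $\psi(I_l/p^e)\leq S_e(X_l)$.

Let $p^f$ be the largest power of $p$ dividing every exponent of every $\bar h_l$. Then $p^f\leq p^e$, and $p^f\leq I_l$ for all $l\in A$. Write $\bar h=\gamma^{p^f}$. The derivative $d\gamma/dx$ is nonzero, by uniqueness of partial fractions. It has at most $\sum_{l\in A}(I_l/p^f+1)$ poles, counted with multiplicity, so it vanishes at infinity to at most that order.

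Hence $\gamma$ contains a term $z^i$ with $p\nmid i$ and $i+1\leq\sum_{l\in A}(I_l/p^f+1)$. The index $I=ip^f$ occurs in $\bar h$, is not divisible by $P$, and satisfies
\[I\leq\sum_{l\in A}I_l+(\#A-1)p^f.\]
Repeated use of \eqref{eq:psi} gives $\psi(I/p^e)\leq\sum_{l\in A}S_e(X_l)\leq S_e(X)$. This proves the Claim.

\medskip
Finally, take $X=\{0,\eps_1,\ldots,\eps_N\}$ and $c=0$, adding the weights of coincident points. Then $H_X=H$. A dominant index $i$ with $\ord_pi=e$ satisfies $i/p^e\leq I/p^e\leq S_e(X)$, so there are at most $S_e(X)$ such indices. The total number of dominant indices is therefore at most
\[\sum_{e\geq0}S_e(X)\leq\frac{5N}{1-2^{-1/2}}<18N.\qquad\qed\]

\end{document}
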